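# Second Harmonic Generation for Suspensions of Multiply Coated Particles: Exact Coefficient and Limits of Enhancement

Claude

*Autonomous unpublished manuscript*

## Abstract

We obtain the full effective second-harmonic generation (SHG) tensor of a suspension of spheres with any number of coatings. The expression is exact at every concentration for a space-filling assemblage, and it contains the known dilute, single-coating formula. For a lossy metal and a nonlinear dielectric, it shows that the quasistatic enhancement has no upper limit. Over a broad band of frequencies, self-similar coatings give a coefficient that grows as a power of the ratio of particle radius to core radius. For transparent, nondispersive materials, we find the exact supremum of the enhancement over all geometries. It is finite precisely when the ratio of refractive indices is below 3, and it is approached by nested coated spheroids. Results are also given for coated cylinders and for third-harmonic generation (THG).

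## I. Introduction

The nonlinear response of a composite depends on high powers of the local electric field, and can therefore be changed greatly by geometry alone [1]. Hui and Stroud [2] expressed the effective SHG coefficient as an average of three linear local fields. Hui, Xu, and Stroud [3] evaluated this average for a dilute suspension of spheres with one nonlinear coating. For an aluminum core, they found an enhancement of order $10^3$ per unit volume of coating at the surface plasmon resonance.

Gao and Yu [4] treated nondilute suspensions of singly coated particles with radial anisotropy, and enhanced SHG from core-shell particles has been observed [5]. Large local fields have been computed for multilayered spheres [6], and cascaded SHG for self-similar chains of spheres [7]. For transparent materials, Boyd and Sipe [8] showed that a layered composite can be more nonlinear than its constituents. These works concern particular structures. Shape-independent limits on radiated second-harmonic power have been obtained numerically for wavelength-scale devices [9].

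A separate literature concerns moments of the local field. Milton [10] constructed laminates in which high moments diverge, and the critical order of the moment in two dimensions was settled in Refs. [11]. Sharp planar moment inequalities were proved under restrictions in Ref. [12], and recently in general by Agazzi *et al.* [13], who also announced extensions to higher dimensions. Their truncation lemma was extended in Ref. [14].

Here we extend the formula of Ref. [3] to arbitrary layering, concentration, and nonlinear tensor, and ask how large the coefficient can be. For the materials of Ref. [3], with their losses included, we prove that it is unbounded. For transparent materials we find its exact supremum. This shows that the layers of Ref. [8] are optimal at low contrast and are surpassed at high contrast. To our knowledge, both conclusions are new.

Section II derives the effective tensor, and Sec. III applies it to self-similar metallic particles. Section IV treats arbitrary geometries. Section V gives the two-dimensional (2D) results, and Sec. VI discusses THG and the range of validity.

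## II. Formalism

We work in the quasistatic approximation and to first order in the nonlinearity. Material 1 is linear, with dielectric constant $\epsilon_1$. Material 2 has dielectric constant $\epsilon_2$ and a uniform SHG tensor $d_{ijk}=d_{ikj}$. The host is linear, with dielectric constant $\epsilon_3$. We write $h=\epsilon_1/\epsilon_2$. *A prime always denotes evaluation at $2\omega$ instead of $\omega$.*

Each dielectric constant is either positive or has a positive imaginary part. At each frequency there is then a phase factor $\zeta$ with ${\rm Re}(\zeta\epsilon)>0$ in all materials.

Let $\mathbf E=K\mathbf E_0$ be the linear local field when the mean field is $\mathbf E_0$. The effective tensor is [2]

$$d^e_{ijk}=\langle\theta\, d_{lmn}K'_{li}K_{mj}K_{nk}\rangle , \tag{1}$$

where $\theta$ is the indicator function of material 2 and the average is over a periodic cell. The volume fraction of nonlinear material is $f=\langle\theta\rangle$.

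Consider a sphere of radius $R$ made of concentric layers. In each layer,

$$K={\cal E}I+\frac{p}{r^3}Q,\qquad Q=3\hat r\hat r-I, \tag{2}$$

with $p=0$ in the core. The tangential field amplitude $u={\cal E}-p/r^3$ and the radial displacement amplitude $v=\epsilon({\cal E}+2p/r^3)$ are continuous. The vector $x=(u,v)^T$ obeys

$$\frac{dx}{d\ln r}=A(\epsilon)x,\qquad A(\epsilon)=\begin{pmatrix}-1&1/\epsilon\\ 2\epsilon&-2\end{pmatrix}. \tag{3}$$

Since $A^2=-3A$, crossing a layer from $r_a$ to $r_b$ multiplies $x$ by $I+\frac13(1-r_a^3/r_b^3)A$.

Let $c$ be the volume fraction of particles. We surround the particle by host material out to radius $Rc^{-1/3}$ and fill the cell with scaled copies of this sphere. In this Hashin–Shtrikman assemblage [15], the exact field is obtained by setting $u=1$ at the outer radius. This means

$$\ell(x)\equiv\tfrac13\left[(2+c)u+(1-c)v/\epsilon_3\right]=1\quad\text{at } r=R. \tag{4}$$

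For $c\to0$, Eq. (4) describes an isolated particle in a unit applied field. Equations (3) and (4) fix ${\cal E}$ and $p$ in every layer.

We now insert Eq. (2) into Eq. (1). The angular average of a product of 2, 4, or 6 components of $\hat r$ is the sum over all pairings of Kronecker deltas, divided by 3, 15, or 105, respectively. Terms linear in $Q$ vanish. The radial averages of $r^{-6}$ and $r^{-9}$ are elementary, and we obtain

$$d^e=c\sum\frac{r_b^3-r_a^3}{R^3}\left[{\cal E}'{\cal E}^2d+\frac{{\cal E}'p^2\,T^{(1)}+{\cal E}pp'\,T^{(2)}}{r_a^3r_b^3}+\frac{r_a^3+r_b^3}{2r_a^6r_b^6}\,p'p^2\,T^{(3)}\right]. \tag{5}$$

The sum runs over the nonlinear layers; a nonlinear core contributes only the first term. With $a_i=d_{ill}$, $b_i=d_{lli}$, and $\bar d_{ijk}=(d_{ijk}+d_{jik}+d_{kij})/3$,

$$\begin{aligned}
5T^{(1)}_{ijk}&=d_{ijk}+3a_i\delta_{jk},\\
5T^{(2)}_{ijk}&=9\bar d_{ijk}-7d_{ijk}+3(b_j\delta_{ik}+b_k\delta_{ij}),\\
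35T^{(3)}_{ijk}&=7d_{ijk}-9\bar d_{ijk}+6(3b_i-2a_i)\delta_{jk}+3(3a_j-b_j)\delta_{ik}+3(3a_k-b_k)\delta_{ij}.
\end{aligned} \tag{6}$$

Equation (5) is the desired generalization. For the diagonal tensor $d_{iii}=d$ used in Ref. [3], the $zzz$ components in Eq. (6) are $4d/5$, $8d/5$, and $16d/35$. With one coating and $c\to0$, we recover Eq. (15) of that paper.

## III. Self-similar coatings

In this section $d$ is the diagonal tensor and $\epsilon_2,\epsilon_3>0$. Material 1 is a lossy metal, with ${\rm Re}\,h<0$, ${\rm Im}\,h>0$, and ${\rm Im}\,h'>0$.

The particle is grown on a seed, which consists of a metal core of radius $r_0=\eta^{1/3}<1$, a nonlinear coating out to radius 1, and a metal layer out to radius $r_s$. We add $N$ pairs of layers, each a nonlinear layer followed by a metal layer. Every added layer multiplies the radius by $e^\Delta$, so that $R=r_se^{2N\Delta}$.

One pair has the transfer matrix $M=e^{\Delta A(\epsilon_1)}e^{\Delta A(\epsilon_2)}$. From its determinant and trace, its eigenvalues are $e^{(-3\pm2\nu)\Delta}$, where

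$$\sinh(\nu\Delta)=\tfrac23\,\nu_0\sinh\tfrac{3\Delta}{2},\qquad \nu_0^2=\tfrac54+\tfrac12\left(h+h^{-1}\right). \tag{7}$$

We take ${\rm Re}\,\nu\ge0$. The limit $\Delta\to0$ gives $\nu=\nu_0$ and the power-law field of a radially anisotropic sphere [16]. Define

$$\gamma=\tfrac32-{\rm Re}\,(2\nu+\nu'). \tag{8}$$

We will show that $\gamma$, when positive, is the growth exponent of $d^e$. Because the terms in Eq. (5) are complex, cancellation must be excluded.

Let $H=r^3{\rm Re}(\zeta\bar uv)$. Equation (3) gives

$$\frac{dH}{d\ln r}=r^3\,{\rm Re}(\zeta\epsilon)\left(|v/\epsilon|^2+2|u|^2\right)>0. \tag{9}$$

On the eigenvectors $x_\pm$ of $M$, one pair of layers multiplies $H$ by $e^{\pm4\Delta{\rm Re}\,\nu}$. Hence ${\rm Re}\,\nu>0$, with $H>0$ on $x_+$ and $H<0$ on $x_-$. The vector $x_s$ at the surface of the seed has $H>0$, so it has a nonzero component along $x_+$. Also $\ell(x_+)\neq0$, because

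$$3\,{\rm Re}\,[\zeta\epsilon_3\bar u\,\ell(x)]=(2+c)\,{\rm Re}(\zeta\epsilon_3)|u|^2+(1-c)H/r^3. \tag{10}$$

Thus $\ell(M^Nx_s)\,e^{(3-2\nu)N\Delta}$ has a nonzero limit.

Scale the solution so that ${\cal E}=1$ in the coating of the seed, where then $p=\lambda\eta$ with $\lambda=(h-1)/(h+2)$. Equation (5) becomes

$$\frac{d^e_{zzz}}{c\,d}=\frac{P(\eta)+r_s^3\sum_{n=0}^{N-1}e^{6n\Delta}\,T(M'^nx_s',M^nx_s,M^nx_s)}{R^3\,\ell'(M'^Nx'_s)\,\ell(M^Nx_s)^2}. \tag{11}$$

Here $T$ is the trilinear form that gives the contribution of one added nonlinear layer of unit inner radius. The seed contributes

$$P(\eta)=(1-\eta)\left[1+\tfrac45\eta(\lambda^2+2\lambda\lambda')+\tfrac{8}{35}\eta(1+\eta)\lambda'\lambda^2\right]. \tag{12}$$

The modulus of the denominator in Eq. (11) is asymptotic to a positive constant times $e^{-2N\Delta\gamma}$, and the $n$th term of the sum is $O(e^{-2n\Delta\gamma})$. For $\gamma>0$, the numerator therefore converges to

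$$Z=P(\eta)+r_s^3\,\Psi(x_s',x_s,x_s),$$

where the trilinear form $\Psi$ does not depend on the seed.

It remains to show that $Z\ne0$. In the metal layer of the seed,

$${\cal E}_m=\frac{1-2\lambda^2\eta}{1+2\lambda},\qquad p_m=-\frac{\lambda(1-\eta)}{1+2\lambda},$$

and $x_s$ is linear in ${\cal E}_m$ and $p_m/r_s^3$. Thus $Z$ is a polynomial in $\eta$ and $r_s^{\pm3}$. The terms of $r_s^3\Psi$ that are independent of $r_s$ contain exactly one factor $p_m$ or $p_m'$, and hence at least one factor ${\cal E}_m$.

If $Z$ vanished identically, $P$ would therefore vanish at the complex point $\eta=1/(2\lambda^2)$. At that point,

$$P=\frac{(1-\eta)\lambda'}{35}\left[\frac{49}{\lambda'}+4+\frac{28}{\lambda}+\frac{2}{\lambda^2}\right].$$

Since $1/\lambda=1+3/(h-1)$, both $1/\lambda$ and $1/\lambda'$ have negative imaginary parts, and ${\rm Re}(1/\lambda)>-2$. The bracket thus has a negative imaginary part. Also $\eta\ne1$, because $\lambda$ is not real. Hence $P\neq0$ there, and $Z\neq0$ for almost every seed $(\eta,r_s)$.

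For any such seed and any concentration, we conclude that

$$\boxed{\ \left|\frac{d^e_{zzz}}{c\,d}\right|\sim C\left(\frac{R}{r_0}\right)^{\gamma}\quad(N\to\infty),\qquad C>0,\ \text{ whenever }\gamma>0.\ } \tag{13}$$

This is our first main result. Since $f\le c$, the enhancement per unit volume of nonlinear material is unbounded as well.

No concentric layering of these materials has an exponent above $3/2$. To see this, let $C$ denote constants depending only on the materials. Since $A$ is bounded, $|x|$ changes by a bounded factor over a unit interval of $\ln r$. Equation (9) then gives $r^3|x|^2\le CH\le Cr^3|u||v|$. Equations (4) and (10) bound $|u(R)|$, and hence $|x(R)|$, so $H\le CR^3$ throughout the particle. Thus $|K|\le C(R/r)^{3/2}$. The field is uniform in the core, and integration gives $|d^e_{ijk}|\le Cc|d|(R/r_0)^{3/2}$.

As an illustration, take the model system of Ref. [3]:

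$$\epsilon_1=1-\frac{\omega_p^2}{\omega^2+i\omega/\tau},\qquad \omega_p\tau\simeq157,\qquad \epsilon_2=2.52,\qquad\epsilon_3=1.76 .$$

Write $h=-h_1+ih_2$ and $\nu_0^2=X+iY$. Then $X=\frac54-\frac12h_1(1+|h|^{-2})$ and $Y=\frac12h_2(1-|h|^{-2})$. For $0.1\le\omega/\omega_p\le0.35$ we have the following estimates.

- At $\omega$: $2.8\le h_1\le39.2$ and $h_2\le0.065h_1$. Hence $-X\ge0.11h_1$, and ${\rm Re}\,\nu_0\le|Y|/(2\sqrt{-X})<0.31$.
- At $2\omega$: $0.41\le h_1'\le9.6$ and $h_2'\le0.034h_1'$. Hence $X'\le\frac54-h_1'/|h'|<0.251$ and $|Y'|<0.17$, so ${\rm Re}\,\nu_0'\le[\max(X',0)+|Y'|/2]^{1/2}<0.6$.

For sufficiently thin layers, therefore, $\gamma>1/4$ across this entire band. No tuning to a resonance is needed.

At $\omega=0.15\,\omega_p$, Eq. (7) gives $\gamma\simeq1.34$ for thin layers and $\gamma\simeq1.30$ for $e^\Delta=1.25$, close to the ceiling of $3/2$. In the latter case, each further pair of layers asymptotically multiplies $|d^e_{zzz}|$ by about 1.8.

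## IV. Arbitrary geometry

We now allow any periodic arrangement of materials 1 and 2. Let $\|d\|$ be the largest modulus of $d$ contracted with three real unit vectors. We define the enhancement per unit volume of composite as $G=\|d^e\|/\|d\|$.

### A. A moment inequality

The method of this subsection is that of Agazzi *et al.* [13], adapted to a field and its displacement in any dimension. The function $B_q$ below and its integral representation come from Refs. [17]. A dot denotes the real inner product ${\rm Re}(\bar{\mathbf a}\cdot\mathbf b)$.

We need the following lemma (Ref. [13], Lemma 4; in this generality, Ref. [14], Lemma 2.2). Let $\mathbf E=\mathbf E_0-\nabla\Phi$ be square integrable, with $\Phi$ periodic and $\mathbf E_0$ a real unit vector. For each $t>1$ there is a field $\mathbf W=\mathbf E_0-\nabla\psi$, with $\psi$ periodic and $|\mathbf W|\le t$, such that

$$\langle\mathbf W\cdot(\mathbf E-\mathbf W)\rangle\ge0,\qquad \mathbf W=\mathbf E\ \text{ almost everywhere on }\{|\mathbf W|<t\}. \tag{14}$$

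For completeness we recall their proof. Let $\psi$ be the function nearest to $\Phi$ in mean square within the closed convex set $|\mathbf E_0-\nabla\psi|\le t$, and put $y=\Phi-\psi$. Then $\langle y\cdot(\xi-\psi)\rangle\le0$ for every $\xi$ in this set. Adding the inequalities for $\xi=\psi(\mathbf r\pm\mathbf b)$ gives

$$\langle[y(\mathbf r+\mathbf b)-y(\mathbf r)]\cdot[\psi(\mathbf r+\mathbf b)-\psi(\mathbf r)]\rangle\ge0 .$$

Dividing by $|\mathbf b|^2$ and letting $\mathbf b\to0$ along each axis proves the first claim.

For the second, put $\mu=t-|\mathbf W|$. Let $\psi_l$ and $\mu_l$ be averages over a ball of radius $l$, and let $k_l$ be a smooth mollifier supported in that ball. Then $|\mathbf E_0-\nabla\psi_l|\le t-\mu_l$ and $|\nabla k_l*(\mu y/|y|)|\le C\mu_l/l$, with $y/|y|=0$ where $y=0$. So $\xi=\psi_l+(l/C)\,k_l*(\mu y/|y|)$ is admissible. The quantity $\langle y\cdot(\psi-\psi_l)\rangle$ is half the ball average of the product of differences above, and is therefore $O(l^2)$. Dividing by $l$ and letting $l\to0$ gives $\langle\mu|y|\rangle\le0$. Hence $y$, and with it $\nabla y$, vanishes almost everywhere on $\{\mu>0\}$.

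Now let $\mathbf E$ be the physical field. Choose a reference constant $\epsilon_r$ such that $z=\epsilon/\epsilon_r$ has a positive real part. The field $\mathbf J=z\mathbf E$ is divergence free. Put $z_e=\mathbf E_0\cdot\langle\mathbf J\rangle=\langle\mathbf E\cdot\mathbf J\rangle>0$ and $t_0=\max(1,z_e)$.

For $t\le t_0$ take $\mathbf W=t\mathbf E_0$, and for $t>t_0$ take $\mathbf W$ from the lemma. Since $\mathbf J$ is orthogonal to periodic gradients,

$$\langle(\mathbf E-\mathbf W)\cdot(\mathbf J-\mathbf W)\rangle\le(t-1)(t-z_e)\,\Theta(t_0-t), \tag{15}$$

where $\Theta$ is the step function.

Define $\alpha,\beta=\frac12(|1+z|\mp|1-z|)$, so that $0<\alpha\le1\le\beta$ and $\alpha\beta={\rm Re}\,z$. Where $|\mathbf W|=t$, the Schwarz inequality shows that the integrand in Eq. (15) is at least $(t-\alpha|\mathbf E|)(t-\beta|\mathbf E|)$. Elsewhere the integrand is zero and $t\ge|\mathbf E|$. In both cases it is at least

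$$\Lambda_t=(t-\alpha|\mathbf E|)(t-\beta|\mathbf E|)\,\Theta(\beta|\mathbf E|-t).$$

For $q>2$,

$$q(q-1)(q-2)\int_0^\infty t^{q-3}\Lambda_t\,dt=B_q(z)|\mathbf E|^q,\qquad B_q(z)=\beta^{q-1}[q\alpha-(q-2)\beta].$$

Suppose $B_q(z)\ge0$ in every material. As $t$ increases, $\Lambda_t$ is first positive and then nonpositive, so its weighted integral up to any finite limit is nonnegative. We multiply Eq. (15) by $t^{q-3}$, integrate to a finite limit, and remove the limit by Fatou's lemma. This gives

$$\langle B_q(z)|\mathbf E|^q\rangle\le B_q(z_e). \tag{16}$$

Finiteness of the $q$th moment has not been assumed.

### B. Transparent materials

Let $\epsilon_1$ and $\epsilon_2$ be positive and the same at both frequencies. For $q=3$,

$$B(z)\equiv B_3(z)=\begin{cases}3z-1,&z\le1,\\ z^2(3-z),&z\ge1.\end{cases} \tag{17}$$

This function vanishes at $z=1/3$ and $z=3$, and has its maximum $B(2)=4$ between them. We place the linear material at a zero of $B$, by taking $\epsilon_r=\epsilon_1/3$ for $h\ge1$ and $\epsilon_r=3\epsilon_1$ for $h<1$.

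Put $z_2=\epsilon_2/\epsilon_r$. For $1/9<h<9$, Eqs. (1) and (16) with $\mathbf E_0=\hat z$ give

$$\frac{|d^e_{zzz}|}{\|d\|}\le\langle\theta|\mathbf E|^3\rangle\le\frac{B(\epsilon^e_{zz}/\epsilon_r)}{B(z_2)}. \tag{18}$$

The SHG coefficient is thus bounded by the *linear* effective dielectric constant. Equation (18) remains valid if a linear host with $\epsilon_r/3\le\epsilon_3\le3\epsilon_r$ is also present.

By Hölder's inequality, $G$ is at most the largest value of $\langle\theta|\mathbf E|^3\rangle$ over directions of $\mathbf E_0$. Maximizing Eq. (18) over $\epsilon^e_{zz}$ between $\epsilon_1$ and $\epsilon_2$ gives $G\le G_{\max}$, where

$$\boxed{\ G_{\max}=\begin{cases}
\infty,& h\le1/9,\\
108h^3/(9h-1),&1/9<h\le1/6,\\
1,&1/6\le h\le3/2,\\
4h^3/[27(h-1)],&3/2\le h\le3,\\
4h/(9-h),&3\le h<9,\\
\infty,&h\ge9.
\end{cases}\ } \tag{19}$$

### C. Optimal coated particles

We now show that Eqs. (18) and (19) cannot be improved, provided the axes can be chosen so that $|d_{zzz}|=\|d\|$. This holds for the diagonal tensor. It also holds for every real, fully symmetric tensor [18], and hence under Kleinman symmetry. Write $g=d^e_{zzz}/d_{zzz}$.

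Take an assemblage of confocal coated spheroids with axes along $\hat z$. The cores have volume fraction $\phi$ and axial dielectric constant $\epsilon_*$. The coating is a pure material $\epsilon_j$. For a unit mean field along $\hat z$, the uniform core field $k$ and the effective dielectric constant are exactly [15]

$$k=\frac{\epsilon_j}{\epsilon_j+(1-\phi)L(\epsilon_*-\epsilon_j)},\qquad \epsilon^e_{zz}=\epsilon_j+\phi k(\epsilon_*-\epsilon_j). \tag{20}$$

The shape factor $L$ tends to 0 for needles and to 1 for plates. Because the core field is uniform, the cores may themselves be filled with an earlier assemblage, and the solution stays exact.

As $L\to0$ or $L\to1$, Eq. (20) tends to the rule for layers in parallel or in series. The same is true of $g$, for the following reason. The mean and mean square of the field in the coating are fixed by $\langle\mathbf E\rangle=\hat z$ and $\langle\epsilon|\mathbf E|^2\rangle=\epsilon^e_{zz}$. They tend to their layered values, so the variance tends to zero. Moreover, this field extends harmonically to the whole exterior of the core, with values on the core surface and at infinity that are bounded independently of shape. By the maximum principle it is uniformly bounded, so its cubic averages converge too.

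Any finite sequence of parallel and series coating steps is therefore approximated by actual nested particles with bounded fields. This argument also holds for complex dielectric constants.

Call a medium optimal if $g=B(z_e)/B(z_2)$. Both pure materials are optimal. The function $E^3B(J/E)$ equals $J^2(3E-J)$ for $J\ge E$, which is linear in $E$. It equals $E^2(3J-E)$ for $J\le E$, which is linear in $J$. Optimality is thus preserved by combining media with $z\ge1$ in series, or media with $z\le1$ in parallel. This settles the range $1/3\le h\le3$.

Outside that range, the two materials have values $z_\parallel<1<z_\perp$. It suffices to approach an optimal medium with $z_e=1$, since one more coating then reaches any other $z_e$.

Start from a layered medium with $z_e=1$. Coat it in parallel with $z_\parallel$ and then in series with $z_\perp$, using the core fractions

$$\phi_\parallel=\frac{\rho^{-1}-z_\parallel}{1-z_\parallel},\qquad \phi_\perp=\frac{1-z_\perp^{-1}}{\rho-z_\perp^{-1}},\qquad\rho=1+\delta, \tag{21}$$

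with $\delta>0$ small. Repeating this cycle gives a staircase of the type introduced by Milton [10]. Each cycle restores $z_e=1$ and multiplies the core field by $\rho$, so

$$g\to\sigma+\phi_\parallel\phi_\perp\rho^3g. \tag{22}$$

For $h>3$ we have $z_\perp=3$, $z_\parallel=z_2$, and $\sigma=\phi_\perp(1-\phi_\parallel)\rho^3\simeq\delta/(1-z_2)$. For $h<1/3$ we have $z_\parallel=1/3$, $z_\perp=z_2$, and $\sigma=(1-\phi_\perp)/z_2^3\simeq\delta/[z_2^2(z_2-1)]$. In both cases,

$$1-\phi_\parallel\phi_\perp\rho^3=\delta\left[\frac{1}{1-z_\parallel}+\frac{z_\perp}{z_\perp-1}-3\right]+O(\delta^2)=\tfrac12\sigma B(z_2)+O(\delta^2).$$

If $B(z_2)>0$, the iteration converges to $2/B(z_2)+O(\delta)$. This tends to the optimal value, because $B(1)=2$. If $B(z_2)\le0$, the iteration either diverges or has a limit of order at least $1/\delta$.

Equation (19) is therefore the exact supremum over all geometries, which is our second main result. The branch $3/2\le h\le3$ is the best value for the layers of Ref. [8], so no geometry improves on them there. At $h=8$, those layers give 10.8, whereas nested coated particles approach 32.

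For a nonlinear crystal with empty pores, $h=1/\epsilon_2$. Such a medium can exceed the bulk coefficient if and only if $\epsilon_2>6$.

### D. Dispersion and loss

For general $h$, take $\epsilon_r=\epsilon_2\sqrt h$, so that $z=h^{\pm1/2}$. Both materials then have the same ratio

$$\frac{\alpha}{\beta}=w\equiv\frac{|1+\sqrt h|-|1-\sqrt h|}{|1+\sqrt h|+|1-\sqrt h|}.$$

Equation (16) bounds $\langle|\mathbf E|^q\rangle$ independently of geometry whenever $1-2/q<w$. Hölder's inequality with $2/q+1/q'\le1$ then shows that

$$G\text{ is bounded over all geometries if }\ 2w+w'>1. \tag{23}$$

For a converse, suppose $d_{zzz}\ne0$. Starting from a seed, alternately add a fraction $\delta$ of one material, $\epsilon_\parallel$, in parallel and a fraction $\delta$ of the other, $\epsilon_\perp$, in series. Let $s$ be $\delta$ times the number of cycles, and put $y=\epsilon^e_{zz}/\epsilon_\perp$ and $\kappa=(\epsilon_\parallel/\epsilon_\perp)^{1/2}$. As $\delta\to0$, the layering rules become

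$$\dot y=\kappa^2-y^2,\qquad \dot g=S+(1-2y-y')g,$$

where an overdot means $d/ds$. Here $S=1$ if the nonlinear material is added in parallel, and $S=y'y^2$ otherwise.

The solution is $y=\dot U/U$, with $U=\cosh\kappa s+y(0)\kappa^{-1}\sinh\kappa s$. The function $U$ has no zeros, since ${\rm Re}(\zeta\epsilon_\perp\bar U\dot U)$ is positive and increasing. Hence

$$e^{-s}U'U^2g=g(0)+\int_0^se^{-\tilde s}\,U'U^2S\,d\tilde s. \tag{24}$$

If ${\rm Re}(2\kappa+\kappa')<1$, the factor multiplying $g$ tends to zero. The right side tends to $g(0)$ plus a fixed polynomial in $y(0)$ and $y'(0)$.

This limit cannot vanish for every seed. Take a series stack with nonlinear fraction $f$, so that $1/\epsilon_f=f/\epsilon_2+(1-f)/\epsilon_1$, and coat it in parallel with material 1 at core fraction $\phi$. If the limit vanished for all $f$ and $\phi$, its term linear in $\phi$ would express $f\epsilon_f^2\epsilon_f'$ as a fixed linear combination of $\epsilon_f-\epsilon_1$ and $\epsilon_f'-\epsilon_1'$. But the first expression has a multiple pole in $f$, while the other two have only simple poles. Therefore

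$$G\text{ is unbounded if }\ {\rm Re}\left(\frac{2}{\sqrt h}+\frac1{\sqrt{h'}}\right)<1\ \text{ or }\ {\rm Re}\left(2\sqrt h+\sqrt{h'}\right)<1. \tag{25}$$

For positive $h$ and $h'$, equality also suffices, because Eq. (24) then makes $g$ grow linearly in $s$.

Suppose the materials are transparent and the same one has the higher refractive index at both frequencies. Equations (23) and (25) then combine into an exact criterion: $G$ is bounded if and only if

$$2\,\frac{n_{\rm low}(\omega)}{n_{\rm high}(\omega)}+\frac{n_{\rm low}(2\omega)}{n_{\rm high}(2\omega)}>1. \tag{26}$$

## V. 2D case: Multiply coated cylinders

For cylinders in a transverse field, $K={\cal E}I+p(2\hat r\hat r-I)/r^2$. The continuous amplitudes are $u={\cal E}-p/r^2$ and $v=\epsilon({\cal E}+p/r^2)$. Equations (3) and (4) are replaced by

$$A=\begin{pmatrix}-1&1/\epsilon\\ \epsilon&-1\end{pmatrix},\qquad \tfrac12[(1+c)u+(1-c)v/\epsilon_3]=1.$$

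Terms odd in $2\hat r\hat r-I$ average to zero, which leaves

$$\begin{aligned}
d^e_{ijk}=c\sum\frac{r_b^2-r_a^2}{R^2}\Big\{&{\cal E}'{\cal E}^2d_{ijk}+\frac{{\cal E}'p^2}{2r_a^2r_b^2}\,a_i\delta_{jk}\\
&+\frac{{\cal E}pp'}{2r_a^2r_b^2}\left[3\bar d_{ijk}-3d_{ijk}+b_j\delta_{ik}+b_k\delta_{ij}\right]\Big\}.
\end{aligned} \tag{27}$$

All indices now lie in the plane.

The argument of Sec. III applies with $H=r^2{\rm Re}(\zeta\bar uv)$, $\eta=r_0^2$, and

$$\sinh(\nu\Delta)=\frac{h+1}{2\sqrt h}\sinh\Delta,\qquad\gamma=1-{\rm Re}(2\nu+\nu'). \tag{28}$$

Now $\lambda=(h-1)/(h+1)$, ${\cal E}_m\propto1-\lambda^2\eta$, and $P=(1-\eta)[1+\frac12\eta(\lambda^2+2\lambda\lambda')]$. Cancellation for all seeds would require $3/\lambda'+2/\lambda=0$. This is impossible, because both terms have negative imaginary parts. Equation (13) thus holds for $d^e_{xxx}$.

For the model system with thin layers, ${\rm Re}\,\nu\le h_2(1+1/h_1)/(4\sqrt{h_1})$. This gives $\gamma>3/4$ throughout the band considered in Sec. III.

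The results of Sec. IV hold unchanged in 2D, with confocal ellipses in place of spheroids.

## VI. Discussion

For a material whose leading nonlinearity is cubic, the effective THG coefficient is an average of four local fields [2]. For transparent, nondispersive materials with $h\ge1$, we use Eq. (16) with $q=4$ and $\epsilon_r=\epsilon_1/2$. Here $B_4=4z-2$ for $z\le1$ and $B_4=2z^3(2-z)$ for $z\ge1$. The result is

$$G^{\rm THG}_{\max}=\begin{cases}1,&1\le h\le4/3,\\ 27h^4/[256(h-1)],&4/3\le h\le2,\\ 27h/[16(4-h)],&2\le h<4,\\ \infty,&h\ge4.\end{cases} \tag{29}$$

These values are approached as in Sec. IV C when the $zzzz$ component attains the norm of the tensor. One takes $z_\perp=2$ and replaces $\rho^3$ by $\rho^4$, and the fixed point of Eq. (22) becomes $2/B_4(z_2)$. The critical ratio of refractive indices is thus 2 for THG, compared with 3 for SHG.

The divergences found here belong to the local, quasistatic, weakly nonlinear model used in Ref. [3]. In a real particle, retardation limits $R$, while nonlocal response and surface damping limit the thinnest layers. The applied field must also be weak enough that the nonlinearity stays small near the core. For equal-sized particles placed at random, Eq. (5) at finite $c$ is a Maxwell Garnett approximation; it is exact for the assemblage.

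Some questions remain open. For absorbing materials there is a gap between conditions (23) and (25). With dispersion, we have found the threshold (26) but not the finite supremum. For concentric metallic particles, the best exponent is only located between $\gamma$ and $3/2$.

In summary, absorption alone does not limit the SHG coefficient of coated metallic particles, which can grow as a power of the available range of length scales. For transparent, nondispersive materials, the limit is set by the dielectric contrast and is given exactly by Eq. (19).
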